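\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dv}{div}

\title{Equations of algebraic sets in singular affine varieties}
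\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of zero cycles, which closed subsets of a normal affine
variety of dimension $n$ over an algebraically closed field are defined by $n$
equations. We also show that, on an affine scheme of dimension $n$ with
arbitrary singularities over such a field, $n$ equations suffice as soon as the
$n$-th local cohomology module vanishes. Both results rest on a description of
the classes in $\K_0$ of the Koszul complexes on local systems of equations,
which we obtain from Mennicke symbols.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting the equations needed to define a closed subset of an algebraic variety
is one of the oldest problems of the subject. By a theorem going back to
Kronecker \cite{Kro}, $n+1$ equations always suffice in an affine variety $X$
of dimension $n$. For $X=\mathbb A^n$, Storch \cite{Sto} and Eisenbud and Evans
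\cite{EE} lowered this number to $n$. Lyubeznik \cite{Lyu88,Lyu92} proved that
$n$ equations are enough in any smooth affine variety over an algebraically
closed field, provided that the subset has no isolated point. Other extensions
of the theorem of Storch and Eisenbud--Evans are due to Forster and Wolffhardt
\cite{FW}.

Isolated points are a real obstruction. A smooth point defined by $n$ equations
has finite order in the Chow group of zero cycles, and Mumford's theorem
\cite{Mum} provides smooth complex affine surfaces having points of infinite
order. In the other direction, the work of Boraty\'nski \cite{Bor} and Murthy
\cite{Mur} turns the vanishing of a class in $\K_0(X)$ into equations.

Here we ask when Kronecker's bound is attained on a singular variety. On a
smooth variety one can correct the obstruction by adding embedded points along
the subset $V$, and the effect of an embedded point is measured by its
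multiplicity. At a singular point the multiplicity no longer determines the
class in $\K_0(X)$, and $V$ may lie entirely in the singular locus. To our
knowledge, the question has remained open in this generality.

Say that $V$ has \emph{no formally isolated point} if its preimage in the
normalization of each $n$-dimensional component of $X$ has no isolated point.
For $X=\Spec A$ and $V=V(I)$, this is equivalent to $\HH^n_I(A)=0$. For normal
$X$, it just says that $V$ has no isolated point. Throughout, $n\geq 2$.

\begin{thmx}\label{thm:A}
Let $X$ be an affine scheme of finite type and of dimension $n$ over an
algebraically closed field. Every closed subset of $X$ with no formally
isolated point is defined by $n$ equations.
\end{thmx}

Nothing is assumed about the singularities or the characteristic. The number
$n$ cannot be lowered, and the word ``formally'' cannot be omitted
(Remark~\ref{rmk:sharp}).

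To deal with isolated points we use the Chow group of Levine and Weibel
\cite{LW}. For a normal variety $U$, we take $\CH_0(U)$ to be the free abelian
group on the smooth closed points, modulo the divisors of rational functions on
the closed integral curves of $U$ that miss the singular locus. For
$V\subset X$ closed, let $N(V)\subset \K_0(X)$ consist of the classes of the
zero cycles on the smooth locus of $X\sm V$ that vanish in $\CH_0(X\sm V)$.
Finally, the Koszul complex on a system of parameters $q$ at a closed point of
$X$ has homology of finite length, and so defines a class $e(q)\in\K_0(X)$.

\begin{thmx}\label{thm:B}
Let $X$ be a normal affine variety of dimension $n$ over an algebraically
closed field, and let $V=V_+\sqcup P$ be a closed subset, where $P$ is the set
of isolated points of $V$. The following are equivalent.
\begin{enumerate}
\item $V$ is defined by $n$ equations.
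\item There are systems of parameters $q_p$ at the points $p\in P$ such that
$\sum_{p\in P}e(q_p)$ lies in $N(V_+)$.
\end{enumerate}
If $X$ is smooth at the points of $P$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item There are integers $m_p>0$ such that $\sum_{p\in P}m_p\,p=0$ in
$\CH_0(X\sm V_+)$.
\end{enumerate}
\end{thmx}

When these conditions fail, exactly $n+1$ equations are needed. Condition (3)
involves only the open set $X\sm V_+$, so the singularities of $X$ along $V_+$
have no influence on the answer.

We prove both theorems by studying \emph{Koszul classes}. If $f_1,\dots,f_n$
define $V$ in a neighbourhood of $V$, the part of their Koszul complex that is
supported on $V$ has a class in $\K_0(X)$, which we call a Koszul class of $V$.
By the construction of Boraty\'nski and Murthy and by Suslin's cancellation
theorem \cite{Sus}, $V$ is defined by $n$ equations exactly when one of its
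Koszul classes is torsion. The heart of the paper is the determination of these
classes up to multiples.

\begin{thmx}\label{thm:C}
Let $X$ be a normal affine variety of dimension $n$ over an algebraically
closed field, and let $V\subset X$ be a closed subset with no isolated point.
Every Koszul class of $V$ lies in $N(V)$, and every element of $N(V)$ has a
positive multiple which is a Koszul class of $V$.
\end{thmx}

For the second assertion, we choose $n-2$ equations that cut out a surface on
which the complement of $V$ is affine. Near $V$, this complement is the
spectrum of a ring of dimension at most one, and a Koszul class becomes the
image of the Mennicke symbol of the two remaining equations. We then show that
requiring both entries of a Mennicke symbol to vanish on $V$ puts no
restriction on its value.

The theorem of Storch and Eisenbud--Evans over an algebraically closed field
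is the case $X=\mathbb A^n$, $W=\varnothing$ of the following consequence.

\begin{corx}\label{cor:D}
Let $X$ be a normal affine variety of dimension $n$ over an algebraically
closed field, and let $W\subset X$ be a closed subset with no isolated point
such that $\CH_0(X\sm W)$ is torsion. Then every closed subset containing $W$
is defined by $n$ equations.
\end{corx}

This applies, for instance, when $X$ is a rational complex variety and $W$
contains its singular locus. Our results leave one case without a cycle
theoretic criterion: that where $V$ has formally isolated points and $X\sm V$
is not normal.

\subsection*{Structure of the paper}
Section~\ref{sec:recollection} collects the facts from $K$-theory that we use.
Koszul classes are introduced in Section~\ref{sec:koszul}, and the auxiliary
surface is constructed in Section~\ref{sec:surface}. Theorems~\ref{thm:A} and
\ref{thm:C} are proved in Section~\ref{sec:noisolated}, and
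Theorem~\ref{thm:B} and Corollary~\ref{cor:D} in Section~\ref{sec:isolated}.

\subsection*{Notation and conventions}
The field $k$ is algebraically closed, and $X=\Spec A$ is of finite type over
$k$ and of dimension $n\geq2$. Varieties are integral. We write $X_\reg$ for
the open set where $X$ is smooth of dimension $n$, and $X_\sing$ for its
complement. The letter $V$ denotes a closed subset of $X$, with ideal $I$ and
complement $U$. It is \emph{defined by $r$ equations} if
$V=V(f_1,\dots,f_r)$ as a set. We put
\[
A'=(1+I)^{-1}A,\qquad X'=\Spec A',\qquad U'=U\times_XX'.
\]
A point of $X$ belongs to $X'$ if and only if its closure meets $V$, and $IA'$
lies in the Jacobson radical of $A'$.

We use prime avoidance in the following form: if none of finitely many primes
contains the ideal $xR+J$ of a ring $R$, then some element of $x+J$ lies
outside all of them.

\section{Recollection on $K$-theory with supports and Mennicke symbols}
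\label{sec:recollection}

We work with the $K$-theory of perfect complexes \cite{TT}. Let $W$ be a
separated noetherian scheme and $Z\subset W$ a closed subset. We need the
following properties.
\begin{enumerate}
\item (localization) There is an exact sequence, natural for flat pullback,
\[
\K_1(W\sm Z)\xrightarrow{\ \partial\ }\K_0(W\on Z)\longrightarrow\K_0(W)
\]
\cite[Theorem 7.4]{TT}.
\item (excision) The group $\K_0(W\on Z)$ does not change when $W$ is replaced
by an open neighbourhood of $Z$, and $\K_0(X\on V)\simeq\K_0(X'\on V)$
\cite[Proposition 3.19]{TT}. A perfect complex supported on a disjoint union
$Z_1\sqcup Z_2$ of closed sets is the sum of its parts supported on $Z_1$ and
on $Z_2$, and $\K_0(W\on Z_1\sqcup Z_2)$ splits accordingly.
\item (automorphisms) A quasi-isomorphism $g\colon E\to E$ of a perfect
complex on $W$ has a class $[E,g]\in\K_1(W)$, which is the usual one for an
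automorphism of a vector bundle. It is additive for composition and for short
exact sequences of pairs, invariant under quasi-isomorphisms of pairs, and
compatible with exact functors. If $g$ is an endomorphism of a perfect complex
$E$ on $W$ which is a quasi-isomorphism over $W\sm Z$, then
\[
\partial[E|_{W\sm Z},g]=[\mathrm{cone}(g)].
\]
This formula fixes our sign for $\partial$. See \cite{MT} and
\cite[Appendix]{Wit}.
\end{enumerate}

Let $B$ be a commutative ring. A pair $(a,b)\in B^2$ is \emph{unimodular} if
$aB+bB=B$. Its \emph{Mennicke symbol} $[a,b]\in\K_1(B)$ is the class of any
matrix of $\mathrm{SL}_2(B)$ with first row $(a,b)$. Written additively, it
satisfies
\[
[a,b]=[b,a],\qquad [a,b+ta]=[a,b],\qquad [a,bb']=[a,b]+[a,b'],\qquad [a,1]=0
\]
(see \cite{BMS} and \cite[Chapter VI, \S3]{Lam}).

\begin{lm}\label{lm:mennicke}
If $(a,b)$ is unimodular and $a$ is a nonzerodivisor, then $[B/a,b]=[a,b]$ in
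$\K_1(B)$.
\end{lm}

\begin{proof}
Choose $c,d$ with $bd-ac=1$, and set
\[
\delta=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad
\alpha=\begin{pmatrix}b&a\\c&d\end{pmatrix},\qquad
\alpha'=\begin{pmatrix}b&1\\ac&d\end{pmatrix}.
\]
The map $\delta$ is injective with cokernel $B/a$. We have
$\alpha\delta=\delta\alpha'$, and $\alpha$ induces multiplication by $b$ on the
cokernel. Hence $[B/a,b]=[\alpha]-[\alpha']=[b,a]-[b,1]=[a,b]$.
\end{proof}

The passage from $\K_0$ to equations rests on two results. The first is
Murthy's refinement of a construction of Boraty\'nski \cite{Bor}.

\begin{thm}[{\cite[Theorem 2.2]{Mur}}]\label{thm:murthy}
Let $R$ be a noetherian ring and $\mathfrak j$ a local complete intersection
ideal of height $r$. Suppose that $x_1,\dots,x_r\in\mathfrak j$ give a basis of
$\mathfrak j/\mathfrak j^2$. Then there is a projective module $M$ of rank $r$
which maps onto $(x_1,\dots,x_{r-1})+\mathfrak j^{(r-1)!}$ and satisfies
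$[M]-[R^r]=-[R/\mathfrak j]$ in $\K_0(R)$.
\end{thm}

\begin{thm}[{\cite{Sus}}]\label{thm:suslin}
Over an $n$-dimensional algebra of finite type over an algebraically closed
field, stably free modules of rank $n$ are free.
\end{thm}

We also recall the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Har}. For
a proper ideal $J$ of a noetherian local ring $R$ of dimension $d$, one has
$\HH^d_J(R)=0$ if and only if $\dim\widehat R/(J\widehat R+\mathfrak p)>0$ for
every prime $\mathfrak p$ with $\dim\widehat R/\mathfrak p=d$. For a scheme of
finite type over a field, the minimal primes of a completed local ring
correspond to the points of the normalization above the given point. This gives
the equivalence stated before Theorem~\ref{thm:A}. Together with Serre's
criterion, it also shows that, in a normal affine surface over any field, the
complement of a closed subset with no isolated point is affine.

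\section{Koszul classes}\label{sec:koszul}

\begin{defn}
A \emph{presentation} of $V$ is a tuple $f=(f_1,\dots,f_n)\in A^n$ such that
$V$ is an open subset of $V(f)$. The \emph{Koszul class} $e_V(f)\in\K_0(X)$ is
the class of the part of the Koszul complex $\Kos(f)$ that is supported on $V$.
\end{defn}

A tuple $f$ is a presentation if and only if its zero set in $X'$ is $V$,
since the irreducible components of $V(f)$ that meet $V$ are those whose
generic point is in $X'$. By excision, $e_V(f)$ depends only on the complex
$\Kos(f)\otimes_AA'$. Clearing denominators, we may therefore allow
presentations with entries in $A'$. In particular, the Koszul classes of a
closed point of an $n$-dimensional variety are the classes $e(q)$ of the
introduction.

For a presentation $f$, we denote by $\mathfrak b(f)$ the ideal of $A$ defining
the open and closed subscheme of $\Spec A/(f)$ with support $V$.

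\begin{lm}\label{lm:formal}
Let $f$ be a presentation of $V$.
\begin{enumerate}
\item For $m\geq1$, the class $m\,e_V(f)$ is a Koszul class of $V$.
\item If $f'\equiv f$ modulo $\mathfrak b(f)^2$, then $f'$ is a presentation
of $V$ and $e_V(f')=e_V(f)$.
\item If $V=V_1\sqcup V_2$ with $V_1,V_2$ closed, the Koszul classes of $V$ are
the sums of a Koszul class of $V_1$ and a Koszul class of $V_2$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), the complex $\Kos(f_1,\dots,f_{n-1},f_n^m)$ is an iterated extension
of $m$ copies of $\Kos(f)$ in the derived category.

For (2), we have $\mathfrak b(f)A'=(f)A'$. Hence $f'=(1+C)f$ for a matrix $C$
with entries in the Jacobson radical of $A'$. As $1+C$ is invertible, the two
Koszul complexes are isomorphic over $A'$.

For (3), a presentation of $V$ is a presentation of both $V_1$ and $V_2$, and
its class is the sum of the two corresponding classes. Conversely, let
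$f^{(i)}$ be a presentation of $V_i$. The ideals $\mathfrak b(f^{(i)})^2$ are
comaximal, so there is a tuple congruent to $f^{(i)}$ modulo
$\mathfrak b(f^{(i)})^2$ for $i=1,2$. Now apply (2).
\end{proof}

\begin{prop}\label{prop:criterion}
The set $V$ is defined by $n$ equations if and only if it has a Koszul class of
finite order.
\end{prop}

\begin{proof}
If $V=V(f)$, then $e_V(f)=[\Kos(f)]=0$. Conversely, by
Lemma~\ref{lm:formal}(1) we may start from a presentation $f$ with $e_V(f)=0$.
Lift to $s\in A$ the idempotent of $A/(f)$ that vanishes exactly on $V$, and
write $s(1-s)=\sum f_ig_i$. This defines a homomorphism
\[
R=k[x_1,\dots,x_n,w_1,\dots,w_n,z]\Big/\Big(\sum x_iw_i-z(1-z)\Big)
\longrightarrow A,\qquad (x,w,z)\mapsto(f,g,s).
\]
The ring $R$ is smooth of dimension $2n$, the sequence $x$ is regular, and
\[
R/(x)=R/\mathfrak j\times R/(x,1-z),\qquad\text{where }\mathfrak j=(x,z).
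\]
Thus $A\otimes^{\mathrm L}_RR/\mathfrak j$ is the part of $\Kos(f)$ supported
on $V(f,s)=V$. Moreover, Theorem~\ref{thm:murthy} applies to $\mathfrak j$ and
gives a projective $R$-module $M$ of rank $n$. The module $M_A=A\otimes_RM$
has a linear form whose image defines the set $V$, and
\[
[M_A]-[A^n]=-e_V(f)=0.
\]
By Theorem~\ref{thm:suslin}, $M_A$ is free. The values of the linear form on a
basis are the required equations.
\end{proof}

We next express Koszul classes by zero cycles.

\begin{lm}\label{lm:cycle}
Let $X$ be a normal variety, $\Omega\subset X$ an open subset and $f\in A^n$.
Assume that $\Gamma=V(f_1,\dots,f_{n-1})\cap\Omega$ has dimension at most one
and lies in $X_\reg$, and that $Z=V(f)\cap\Omega$ is finite. Then the cycle
\[
\zeta=\sum_{p\in Z}\mathrm{length}\big(\OO_{X,p}/(f)\big)\,p
\]
vanishes in $\CH_0(\Omega)$, and its class in $\K_0(X)$ is $e_Z(f)$.
\end{lm}

\begin{proof}
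At a point $p\in Z$ the ring $\OO_{X,p}$ is regular and $f$ is a regular
sequence, which gives the second assertion. Let $\Gamma_i$ be the components of
the scheme $\Gamma$, with multiplicities $m_i$. They are closed curves in
$\Omega$ that miss $X_\sing$, and $\zeta=\sum m_i\dv(f_n|_{\Gamma_i})$ by
\cite[Lemma A.2.7]{Ful}.
\end{proof}

\begin{lm}\label{lm:residual}
Let $X$ be a normal variety, and let $W\subsetneq X$ be closed. Every Koszul
class of $V$ is the class of a zero cycle on $X_\reg\sm(V\cup W)$ that vanishes
in $\CH_0(U)$. In particular, it lies in $N(V)$.
\end{lm}

\begin{proof}
Let $f$ be a presentation. No prime in $U$ contains $\mathfrak b(f)^2$. We can
therefore choose successively $f'_j\in f_j+\mathfrak b(f)^2$ not vanishing at
any generic point of the three sets
\[
U\cap V(f'_1,\dots,f'_{j-1})\cap T,\qquad T=X,\ X_\sing,\ W.
\]
The dimension of each nonempty one drops at every step. Since
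$\dim X_\sing\leq n-2$ and $\dim W\leq n-1$, Lemma~\ref{lm:cycle} applies to
$f'$ and $\Omega=U$, and the finite set $Z$ misses $W$. By
Lemma~\ref{lm:formal}(2),
\[
0=[\Kos(f')]=e_V(f')+e_Z(f')=e_V(f)+[\zeta].
\]
So the cycle $-\zeta$ has the required properties.
\end{proof}

\section{Some properties of general surface sections}\label{sec:surface}

This is the only place where the absence of formally isolated points is used.
Surfaces on which a given subset has affine complement also appear in the work
of Hartshorne and Polini on curves in $\mathbb P^3$ \cite{HP}.

\begin{prop}\label{prop:surface}
Assume that $V$ has no formally isolated point. Let $\Gamma$ be a closed subset
of $U$ of dimension at most one, contained in $X_\reg$. Then there exists
$y=(y_1,\dots,y_{n-2})$, with $y_j\in I$, such that the closed subscheme $Y$ of
$U$ defined by $y$ has the following properties:
\begin{enumerate}
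\item $Y$ contains $\Gamma$ and has dimension at most two;
\item $y$ is a regular sequence in $\OO_{X,p}$ for every $p\in Y$;
\item $Y$ is affine.
\end{enumerate}
\end{prop}

We fix some notation for the proof. Let $\mathfrak a$ be the ideal of the
closure of $\Gamma$ in $X$, and let $a_1,\dots,a_m$ generate
$J=I\mathfrak a$. Then $V(J)\cap U=\Gamma$. Let $T$ be the affine space of
matrices $t=(t_{ji})$ of size $(n-2)\times m$, and let $K=k(T)$. The equations
$\sum_it_{ji}a_i=0$ define a closed subscheme $\mathcal Y\subset U\times T$,
with generic fibre $\mathcal Y_K\subset U_K$. For $n=2$, the space $T$ is a
point and $\mathcal Y=U$.

\begin{lm}\label{lm:generic}
The scheme $\mathcal Y_K$ is affine.
\end{lm}

\begin{proof}
We use Chevalley's theorem: a separated noetherian scheme which is the image of
an affine scheme under a finite surjective morphism is affine. It is thus
enough to cover $\mathcal Y_K$ by finitely many affine closed subsets of $U_K$.
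Closed subsets of $U_K$ of dimension at most one are affine, which takes care
of $\Gamma_K$.

Let $X_0$ be an irreducible component of $X$, with its reduced structure, that
is not contained in $V(J)$. Over $X_0\sm V(J)$, the scheme $\mathcal Y$ is a
vector bundle of rank $\dim T-(n-2)$. The corresponding part of $\mathcal Y_K$
has dimension at most $\dim X_0-(n-2)$. We may therefore assume that
$\dim X_0=n$.

Let $\pi\colon Z\to X_0$ be the normalized blow-up of $J$. The $a_i$ define a
morphism $\lambda\colon Z\to\mathbb P^{m-1}$ which is finite on each fibre of
$\pi$. Since the product $I\mathfrak a\,\OO_Z$ is invertible, so is $I\OO_Z$.
Hence $D=\pi^{-1}(V)$ is the support of an effective Cartier divisor. Call an
irreducible closed subset of $Z$ \emph{vertical} if $\pi$ maps it to a point.
We have the following two facts.
\begin{enumerate}
\item[(a)] Every connected component of $D$ has a non-vertical irreducible
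component. Indeed, the morphism from $Z$ to the normalization of $X_0$ is
proper with connected fibres. A connected component of $D$ made of vertical
components would thus be the preimage of an isolated point of the preimage of
$V$ in this normalization.
\item[(b)] Any two irreducible components of a connected component of $D$ are
joined by a chain of irreducible components in which consecutive members meet
in dimension at least $n-2$. Indeed, the completed local rings of $Z$ at closed
points are domains of dimension $n$. By Grothendieck's connectedness theorem
\cite[Exp.~XIII, Th\'eor\`eme 2.1]{SGA2}, the zero set of one element in such a
ring is connected in dimension $n-2$.
\end{enumerate}

For an integral closed subscheme $E\subset Z$, put
\[
\mathbb V(E)=\{(z,t)\in E\times T: t\cdot\lambda(z)=0\},
\]
and let $E^*\subset Z_K$ be the generic fibre of $\mathbb V(E)\to T$. As
$\mathbb V(E)$ is a vector bundle over $E$, the scheme $E^*$ is either empty or
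integral of dimension $\dim E-(n-2)$. In the latter case it contains the
generic point of $\mathbb V(E)$. We need two more facts.
\begin{enumerate}
\item[(c)] If $E$ is vertical and $\dim E\geq n-2$, then $E^*\neq\varnothing$.
This is because $\lambda(E)$ is a projective variety of dimension at least
$n-2$.
\item[(d)] If $E$ is a non-vertical component of $D$ and
$E^*\neq\varnothing$, then $\pi_K$ does not contract the curve $E^*$.
\end{enumerate}
To see (d), choose a closed point $z\in E$ such that the fibre $\Phi$ of
$\pi|_E$ through $z$ has dimension at most $n-2$. Choose successively $n-2$
linear forms that vanish at $\lambda(z)$ and cut $\lambda(\Phi)$ down to a
finite set. They are the rows of a matrix $t$ with $(z,t)\in\mathbb V(E)$, and
the fibre of $\mathbb V(E)\to X\times T$ through $(z,t)$ is finite. The
quasi-finite locus of this morphism is open and nonempty, so it contains the
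generic point of $E^*$.

Put $S=Z^*$. The closed set $\pi_K(S)\cap U_K$ contains the part of
$\mathcal Y_K$ over $X_0\sm V(J)$, and it remains to prove that it is affine.
We may assume that $S$ is nonempty. It is then a normal integral surface over
$K$, and $S\to X_K$ is proper and generically finite. In its Stein
factorization $S\to S_1\to X_K$, the scheme $S_1$ is a normal affine surface.
Let $D_1$ be the preimage of $V$ in $S_1$.

Suppose that $D_1$ has an isolated point. Its preimage $C$ in $S$ is a nonempty
open and closed subset of $D_K\cap S$, contracted by $\pi_K$. The set
$D_K\cap S$ is the union of the $E^*$, with $E$ running over the components of
$D$. So there is a component $E$ with $\varnothing\neq E^*\subset C$, and by
(d) every such $E$ is vertical. Let $E'$ be a component of $D$ that meets $E$
in dimension at least $n-2$. Applying (c) to a component of $E\cap E'$, we see
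that $E'^*$ meets $E^*$. Hence $\varnothing\neq E'^*\subset C$ as well. By (b),
the connected component of $D$ containing $E$ has only vertical components,
which contradicts (a).

Thus $D_1$ has no isolated point, and $S_1\sm D_1$ is affine, as recalled at
the end of Section~\ref{sec:recollection}. Its finite image
$\pi_K(S)\cap U_K$ is affine by Chevalley's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
By Lemma~\ref{lm:generic} and \cite[Th\'eor\`eme 8.10.5]{EGA}, the morphism
$\mathcal Y\to T$ is affine over a dense open set $T^\circ$. We choose the rows
of a matrix $t\in T^\circ(k)$ one at a time, and put $y_j=\sum_it_{ji}a_i$. At
step $j$, the rows for which the matrix can still be completed to a point of
$T^\circ$ form a dense open subset of $k^m$. Among them we pick one such that
$y_j$ avoids those associated primes of $A/(y_1,\dots,y_{j-1})$ that do not
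contain $J$. This excludes only finitely many proper linear subspaces.

Then $Y$ is affine and contains $\Gamma$. Moreover $\dim(Y\sm\Gamma)\leq2$, and
$y$ is a regular sequence at the points of $Y\sm\Gamma$. Along $\Gamma$, the
scheme $X$ is smooth of dimension $n$ and $Y$ has codimension at least $n-2$.
So $y$ is a regular sequence there too.
\end{proof}

\section{Subsets without isolated points}\label{sec:noisolated}

In this section $V$ has no formally isolated point, and $y$ and $Y$ are as in
Proposition~\ref{prop:surface}. Since $Y$ is affine, we can write
\[
Y\times_XX'=\Spec B.
\]
The ring $B$ is noetherian, and $IB=B$. No closed point of $Y$ belongs to $X'$,
so $\dim B\leq1$.

We call an element of $B$ \emph{small} if it lies in the image of $IA'$. The
scheme $\Spec B$ is the complement of $V$ in $\Spec A'/(y)$, so the cokernel of
$A'/(y)\to B$ is $I$-power torsion. Consequently, for every $b\in B$, the
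elements of $I^Nb$ are small once $N$ is large enough.

\begin{lm}\label{lm:small}
Let $(a,b)\in B^2$ be unimodular, with $a$ a nonzerodivisor. There is a
unimodular pair $(F,G)$ of small elements, with $F$ a nonzerodivisor, such that
$[F,G]=[a,b]$.
\end{lm}

\begin{proof}
A nonzerodivisor of $B$ lies in only finitely many primes, and no prime of $B$
contains the image of $I$. By prime avoidance there is $f\in I$ which is a
nonzerodivisor in $B$ and a unit modulo $a$. In the same way, there is $g\in I$
which is a unit in $B/f$. Choose $u\in B$ with
\[
u\equiv1\pmod a,\qquad agu\equiv1\pmod f.
\]
After adding a multiple of $af$, we may assume that $u$ is a nonzerodivisor.
The elements $f$, $a$, $u$ are pairwise comaximal. Setting $c=au$, we get
\begin{equation}\label{eq:cancel}
[f,g]+[f,c]=[f,gc]=[f,1]=0.
\end{equation}

Fix $N\geq1$ such that $F=f^Nc$ is small. Choose $\varepsilon,b'\in B$ with
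\begin{gather*}
\varepsilon\equiv1\pmod{f^N},\qquad \varepsilon\equiv0\pmod c,\\
b'\equiv b\pmod a,\qquad b'\equiv1\pmod{f^Nu}.
\end{gather*}
For $r\geq1$ put
\[
h=\varepsilon g^r+(1-\varepsilon)f^{Nr},\qquad G=b'h.
\]
The elements $b'\varepsilon$ and $b'(1-\varepsilon)$ do not depend on $r$, so
$G$ is small for large $r$. We have $h\equiv g^r$ modulo $f^N$ and
$h\equiv f^{Nr}$ modulo $c$. Hence $h$, like $b'$, is a unit modulo $F$.
Finally,
\begin{align*}
[F,b']&=[a,b]+[f^Nu,1]=[a,b],\\
[F,h]&=[f^N,g^r]+[c,f^{Nr}]=Nr\big([f,g]+[f,c]\big)=0
\end{align*}
by \eqref{eq:cancel}. Adding the two lines gives $[F,G]=[a,b]$.
\end{proof}

Consider the homomorphism
\[
\theta\colon\K_1(U')\xrightarrow{\ \partial\ }\K_0(X'\on V)\simeq\K_0(X\on V)
\longrightarrow\K_0(X).
\]
The closed immersion $\Spec B\to U'$ is defined by the regular sequence $y$.
Direct image therefore takes perfect complexes on $\Spec B$ to perfect
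complexes on $U'$, and induces a homomorphism $\K_1(B)\to\K_1(U')$. We omit it
from the notation.

\begin{prop}\label{prop:realization}
Let $(a,b)\in B^2$ be unimodular, with $a$ a nonzerodivisor. Then
$\theta[B/a,b]$ is a Koszul class of $V$.
\end{prop}

\begin{proof}
Take $(F,G)$ as in Lemma~\ref{lm:small}. By Lemma~\ref{lm:mennicke} we have
$[B/a,b]=[B/F,G]$ in $\K_1(B)$, and hence in $\K_1(U')$. Lift $F$ and $G$ to
elements of $IA'$, denoted by the same letters. The tuple $(y,F,G)$ vanishes on
$V$, and it has no zero in $U'$ because $(F,G)$ is unimodular in $B$. So it is
a presentation of $V$.

Over $U'$, the complex $\Kos(y,F)$ is a resolution of $B/F$. The cone of
multiplication by $G$ on $\Kos(y,F)$ is $\Kos(y,F,G)$. Property (3) of
Section~\ref{sec:recollection} gives $\theta[B/F,G]=e_V(y,F,G)$.
\end{proof}

The first theorem of the introduction now follows.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
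Apply Proposition~\ref{prop:surface} with $\Gamma=\varnothing$, and
Proposition~\ref{prop:realization} with $a=b=1$. We find that $0$ is a Koszul
class of $V$, and Proposition~\ref{prop:criterion} gives the $n$ equations.
\end{proof}

To obtain the other elements of $N(V)$, we compute $\theta$ on the classes
coming from curves. Let $\Gamma$ be a closed integral curve in $U$, contained
in $X_\reg$, with generic point $\gamma$. The closed points of $\Gamma$ are not
in $X'$. So either $\gamma\notin U'$, or $\gamma$ is a regular closed point of
$U'$.

\begin{lm}\label{lm:curve}
Let $\varphi\in k(\gamma)^\times$. In $\K_0(X)$, the class $[\dv\varphi]$ is
equal to $-\theta[k(\gamma),\varphi]$ if $\gamma\in U'$, and to $0$ otherwise.
\end{lm}

\begin{proof}
Choose a finite set $Z$ of closed points of $\Gamma$ outside of which $\varphi$
is a unit. The sheaf $\OO_\Gamma$ is perfect on $U$, and we obtain
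$\beta=[\OO_{\Gamma\sm Z},\varphi]\in\K_1(U\sm Z)$. Its boundary lies in
\[
\K_0(X\on V\sqcup Z)=\K_0(X\on V)\oplus\K_0(X\on Z)
\]
and maps to zero in $\K_0(X)$.

By excision, the first component is the boundary of the restriction of $\beta$
to $U'$. This restriction is $[k(\gamma),\varphi]$ if $\gamma\in U'$, and zero
otherwise. The second component can be computed on any neighbourhood of $Z$. On
a small enough one, $\varphi=\varphi_1/\varphi_2$, where the $\varphi_i$ are
regular on $\Gamma$ and invertible outside $Z$. The second component is then
$[\OO_\Gamma/\varphi_1]-[\OO_\Gamma/\varphi_2]=[\dv\varphi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is contained in Lemma~\ref{lm:residual}. For the second,
write an element of $N(V)$ as $\xi=\sum_j[\dv\varphi_j]$, where $\varphi_j$ is
a nonzero rational function on $\Gamma_j$ and the $\Gamma_j$ are distinct
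closed integral curves in $U$ contained in $X_\reg$. By Lemma~\ref{lm:curve},
we may discard the curves whose generic point $\gamma_j$ is not in $U'$. Apply
Proposition~\ref{prop:surface} to the union of the remaining ones.

Each $\gamma_j$ is then a maximal ideal of $B$, and
$B_{\gamma_j}=\OO_{X,\gamma_j}/(y)$ is Cohen--Macaulay of dimension one. So no
$\gamma_j$ is contained in an associated prime of $B$, and there is a
nonzerodivisor $a\in\bigcap_j\gamma_j$. The ring $B/a$ is artinian, hence the
product of its local rings. Let $m_j>0$ be the length of its factor at
$\gamma_j$, and put $m=\prod_jm_j$. Choose $b\in B$ whose residue at each
$\gamma_j$ is $\varphi_j^{-m/m_j}$, and whose image in the other factors of
$B/a$ is $1$. The pair $(a,b)$ is unimodular.

Since $\gamma_j$ is a regular closed point of $U'$, the terms of a composition
series of $B_{\gamma_j}/a$ are perfect on $U'$. Therefore, in $\K_1(U')$,
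\[
[B/a,b]=\sum_jm_j\,[k(\gamma_j),\varphi_j^{-m/m_j}]
=-m\sum_j[k(\gamma_j),\varphi_j].
\]
By Lemma~\ref{lm:curve}, $\theta[B/a,b]=m\xi$. This is a Koszul class of $V$ by
Proposition~\ref{prop:realization}.
\end{proof}

\section{Subsets with isolated points}\label{sec:isolated}

From now on $X$ is a normal variety, unless stated otherwise. We write
$V=V_+\sqcup P$, where $P$ is the finite set of isolated points of $V$. By
Lemma~\ref{lm:formal}(3), the Koszul classes of $P$ are the sums
$\sum_{p\in P}e(q_p)$. Condition (2) of Theorem~\ref{thm:B} thus says that $P$
has a Koszul class in $N(V_+)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1), and let $V=V(f)$ with $f\in A^n$. Then
$e_P(f)=-e_{V_+}(f)$, which lies in $N(V_+)$ by Theorem~\ref{thm:C}. This gives
(2).

Assume (2), and let $\xi\in N(V_+)$ be a Koszul class of $P$. By
Theorem~\ref{thm:C}, there is $m\geq1$ such that $-m\xi$ is a Koszul class of
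$V_+$. By Lemma~\ref{lm:formal}, $m\xi$ is a Koszul class of $P$, and hence $0$
is a Koszul class of $V$. Proposition~\ref{prop:criterion} gives (1).

Suppose now that $P\subset X_\reg$. If $t_1,\dots,t_n$ is a regular system of
parameters at $p$, then $e(t_1^{m_p},t_2,\dots,t_n)=m_p[p]$. So (3) implies
(2).

It remains to deduce (3) from (1). Let $V=V(f)$. For $j=1,\dots,n-1$ in turn,
we add to $f_j$ an element of $(f_{j+1},\dots,f_n)$, so that the result does
not vanish at any generic point of $U\cap V(f_1,\dots,f_{j-1})$ or of
$U\cap X_\sing\cap V(f_1,\dots,f_{j-1})$. Prime avoidance allows this, because
these primes contain $f_1,\dots,f_{j-1}$ but not all the $f_i$. The ideal $(f)$
is unchanged. The set $U\cap V(f_1,\dots,f_{n-1})$ now has dimension at most
one and misses $X_\sing$. The same holds with $U$ replaced by
$\Omega=X\sm V_+=U\cup P$, as $P$ is a finite subset of $X_\reg$. Since
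$V(f)\cap\Omega=P$, Lemma~\ref{lm:cycle} gives (3) with
$m_p=\mathrm{length}(\OO_{X,p}/(f))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $V\supset W$ be closed; we may assume that $V\neq X$. Since $W$ has no
isolated point, $W\subset V_+$. Let $\xi$ be any Koszul class of $P$. By
Lemma~\ref{lm:residual}, applied to the closed sets $P$ and $V_+$, it is the
class of a zero cycle $\zeta$ on $X_\reg\sm V_+$. Some positive multiple
$m\zeta$ vanishes in $\CH_0(X\sm W)$, and hence, by restriction, in
$\CH_0(X\sm V_+)$. So the Koszul class $m\xi$ of $P$ lies in $N(V_+)$, and
Theorem~\ref{thm:B} applies.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:B} also settles the case of a variety $X$ which is only
assumed to be normal outside $V$. Indeed, the conductor of the normalization
$\nu\colon\widetilde X\to X$ then contains a power of the ideal of
$\nu^{-1}(V)$. High powers of equations for $\nu^{-1}(V)$ therefore lie in $A$,
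so $V$ and $\nu^{-1}(V)$ need the same number of equations.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
Theorem~\ref{thm:A} is sharp in two ways. Let $X_0$ be a smooth complex affine
variety of positive dimension whose smooth compactifications carry a nonzero
regular form of top degree. By Mumford's theorem and its extension to all
dimensions \cite{Mum,BS}, every dense open set $\Omega\subset X_0$ has a point
of infinite order in $\CH_0(\Omega)$.

First let $\dim X_0=n-1$, and let $p$ have infinite order in $\CH_0(X_0)$. The
curve $\{p\}\times\mathbb A^1\subset X_0\times\mathbb A^1$ is not defined by
$n-1$ equations, since their restrictions to $X_0\times\{0\}$ would define $p$.

Next let $\dim X_0=n$. Take an irreducible closed curve $C\subset X_0$ and a
point $p$ of infinite order in $\CH_0(X_0\sm C)$. Let $X$ be the affine variety
obtained from $X_0$ by identifying $p$ with a point of $C$. The image $V$ of
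$C$ is an irreducible curve in $X$, so it has no isolated point. Its preimage
in $X_0$ is $C\sqcup\{p\}$, which needs $n+1$ equations by Theorem~\ref{thm:B}.
Hence $V$ needs $n+1$ equations too.
\end{rmk}

\begin{thebibliography}{SGA2}
\small

\bibitem[BMS67]{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup
problem for $\mathrm{SL}_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$ $(n\geq2)$},
Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[BS83]{BS}
S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic
cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[Bor78]{Bor}
M.~Boraty\'nski, \emph{A note on set-theoretic complete intersection ideals},
J. Algebra \textbf{54} (1978), 1--5.

\bibitem[EE73]{EE}
D.~Eisenbud and E.~G.~Evans, \emph{Every algebraic set in $n$-space is the
intersection of $n$ hypersurfaces}, Invent. Math. \textbf{19} (1973), 107--112.

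\bibitem[FW]{FW}
O.~Forster and K.~Wolffhardt, \emph{A theorem on zero schemes of sections in
two-bundles over affine schemes with applications to set theoretic
intersections}, available at
\url{https://www.math.lmu.de/~forster/eprints/zeroschemes.pdf}.

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Har68]{Har}
R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of
Math. \textbf{88} (1968), 403--450.

\bibitem[HP19]{HP}
R.~Hartshorne and C.~Polini, \emph{Quasi-cyclic modules and coregular
sequences}, arXiv:1907.05472.

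\bibitem[Kro82]{Kro}
L.~Kronecker, \emph{Grundz\"uge einer arithmetischen Theorie der algebraischen
Gr\"ossen}, J. Reine Angew. Math. \textbf{92} (1882), 1--122.

\bibitem[Lam06]{Lam}
T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem[LW85]{LW}
M.~Levine and C.~Weibel, \emph{Zero cycles and complete intersections on
singular varieties}, J. Reine Angew. Math. \textbf{359} (1985), 106--120.

\bibitem[Lyu88]{Lyu88}
G.~Lyubeznik, \emph{The number of equations needed to define an algebraic set},
Bull. Amer. Math. Soc. \textbf{19} (1988), 273--276.

\bibitem[Lyu92]{Lyu92}
G.~Lyubeznik, \emph{The number of defining equations of affine algebraic sets},
Amer. J. Math. \textbf{114} (1992), 413--463.

\bibitem[Mum69]{Mum}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math.
Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[MT07]{MT}
F.~Muro and A.~Tonks, \emph{The $1$-type of a Waldhausen $K$-theory spectrum},
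Adv. Math. \textbf{216} (2007), 178--211.

\bibitem[Mur94]{Mur}
M.~P.~Murthy, \emph{Zero cycles and projective modules}, Ann. of Math.
\textbf{140} (1994), 405--434.

\bibitem[Sto72]{Sto}
U.~Storch, \emph{Bemerkung zu einem Satz von M.~Kneser}, Arch. Math.
\textbf{23} (1972), 403--404.

\bibitem[Sus77]{Sus}
A.~A.~Suslin, \emph{A cancellation theorem for projective modules over
algebras}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 808--811.

\bibitem[TT90]{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes
and of derived categories}, The Grothendieck Festschrift, Vol.~III,
Birkh\"auser, 1990, 247--435.

\bibitem[Wit14]{Wit}
M.~Witte, \emph{On a noncommutative Iwasawa main conjecture for varieties over
finite fields}, J. Eur. Math. Soc. \textbf{16} (2014), 289--325.

\end{thebibliography}

\end{document}
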